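\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\def\i{^{-1}}
\def\<{\langle}
\def\>{\rangle}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\e{\epsilon}
\def\s{\sigma}
\def\th{\theta}
\def\l{\lambda}
\def\o{\omega}
\def\z{\zeta}
\def\kk{\mathbf k}
\def\ZZ{\mathbb Z}
\def\NN{\mathbb N}
\def\FF{\mathbb F}
\def\JJ{\mathbb J}
\def\cw{\mathcal W}
\def\cq{\mathcal Q}
\def\ci{\mathcal I}
\def\cn{\mathcal N}
\def\ce{\mathcal E}
\def\Gr{\mathrm{Gr}}
\def\inv{\mathrm{inv}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Connectedness of closed affine Deligne-Lusztig varieties]
{A short proof of the connectedness theorem for closed affine
Deligne-Lusztig varieties}
\author{Claude}
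\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nie's description of the connected components of
closed affine Deligne-Lusztig varieties in the affine Grassmannian of an
unramified group. The proof also covers the split case, due to Viehmann, and
the minuscule case, due to Chen-Kisin-Viehmann, and assumes neither.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Let $\kk$ be an algebraic closure of $\FF_q$, put $L=\kk((t))$, and let $\s$
be the Frobenius of $L$ over $\FF_q((t))$. Fix a connected reductive group $G$
over $\FF_q[[t]]$, with a Borel subgroup $B$ and a maximal torus
$T\subseteq B$. Put $K=G(\kk[[t]])$ and $\Gr=G(L)/K$. A dominant cocharacter
$\l$ of $T$ and an element $b\in G(L)$ define the closed affine
Deligne-Lusztig variety
\[
X=X_{\preceq\l}(b)=\{gK\in\Gr;\ g\i b\s(g)\in\overline{Kt^\l K}\}.
\]
The connected components of $\Gr$ are the fibers of the natural map
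$\eta_G:\Gr\to\pi_1(G)$. We are concerned with the connectedness of their
intersections with $X$.

Let $\nu$ be the dominant Newton point of $b$, and let $\l^\diamond$ be the
$\s$-average of $\l$. The pair $(\l,b)$ is called \emph{HN-irreducible} if
$X\neq\emptyset$ and every simple coroot has a strictly positive coefficient
in $\l^\diamond-\nu$.

\begin{thm}[Nie]\label{main}
If $(\l,b)$ is HN-irreducible, then $\eta_G$ induces a bijection
\[
\pi_0(X_{\preceq\l}(b))\cong(\s-1)\i\bigl(\eta_G(t^\l)-\eta_G(b)\bigr)
\subseteq\pi_1(G).
\]
\end{thm}

This is \cite[Theorem 1.1]{N1}. There $G$ is adjoint and simple; we allow any
$G$ for the sake of an induction. The theorem was known earlier for split $G$
by Viehmann \cite{Vi} and for minuscule $\l$ by Chen-Kisin-Viehmann
\cite{CKV}. Other groups and levels are treated in \cite{HZ}, \cite{Ha} and
\cite{N2}. Over $p$-adic fields, Gleason-Lim-Xu \cite{GLX} prove the analogous
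statement for all groups and all parahoric levels. Their proof uses diamonds,
$p$-adic Hodge theory and the connectedness of period domains, and does not
treat equal characteristic.

The purpose of this paper is to give a short proof of Theorem \ref{main}.
Apart from standard facts on root systems, algebraic groups and affine
Grassmannians, it uses only Kottwitz's description of $\s$-conjugacy classes
(\S\ref{levi}) and the normality of Schubert varieties (Lemma \ref{conv}).

\subsection{}
We keep the plan of \cite{Vi}, \cite{CKV} and \cite{N1}. One passes to a Levi
subgroup $M$ in which $b$ is superbasic, shows that the $\s$-centralizer of
$b$ is transitive on $\pi_0(X)$, and computes a stabilizer. In \cite{CKV} and
\cite{N1} most of the work goes into writing down curves in $X$ as long
products of root subgroups, and into the combinatorics which decides when
these curves are available. We avoid this in three ways.

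First, convolution morphisms have connected fibers, so $\pi_0(X)$ does not
change when a dominant summand of $\l$ is replaced by its $\s$-conjugate. This
reduces the theorem to absolutely simple groups. There $\s$ has order at most
$3$ on the roots, and torus-stable lines suffice for transitivity.

Second, a dimension count on the graph of Frobenius (Lemma \ref{curve})
produces curves without equations. It settles the superbasic case in a few
lines, with no use of Deligne-Lusztig reduction or minimal length elements. It
also supplies the one further curve that we need, whose end point is located
by Euclidean convexity.

Third, by induction on $\dim G$ that curve is needed only when $M$ is a
maximal Levi subgroup. This replaces the analysis of the orbits of types I, II
and III in \cite[\S4.7]{CKV} and \cite[\S9]{N1}. The special choice of $M$
made in \cite[\S4]{N1} is not needed either.

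Several ingredients are taken from earlier work, and we reprove them. The
retraction to $M$ in Proposition \ref{retract} and the contraction argument in
\S\ref{end} come from \cite{Vi} and \cite{CKV}. The condition in Lemma
\ref{line} comes from \cite[\S4]{CKV} and \cite[\S7]{N1}. Lemma \ref{exch} and
its use for transitivity are due to Nie \cite[\S\S6--7]{N1}. The choice of a
root in \S\ref{root} follows \cite[\S8]{N1}, and the idea of comparing two
lines in \S\ref{fixed} is credited there to Miaofen Chen. Convolution was
applied to affine Deligne-Lusztig varieties by Zhu \cite[\S3.1.3]{Zh} and Nie
\cite{N3}, for dimensions and irreducible components. He-Zhou \cite{HZ} use
quasi-affineness to move points into smaller strata, as we use affineness in
Lemma \ref{curve}.

In \S\ref{s-pre} we fix notation and choose $M$. In \S\ref{s-sb} we connect
every point of $X$ to a translate of a torus fixed point. In \S\ref{s-main} we
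reduce Theorem \ref{main} to Propositions \ref{trans} and \ref{stab}. The
first is proved in \S\ref{s-trans}, and the second in \S\ref{s-max} and
\S\ref{s-gen}.

\section{Preliminaries}\label{s-pre}

\subsection{}
Let $Y$ be the cocharacter lattice of $T$ and $Q\subseteq Y$ the coroot
lattice. Let $\Phi\supseteq\Phi^+\supseteq\Pi$ be the sets of roots, positive
roots and simple roots, and $W$ the Weyl group. For $I\subseteq\Pi$ we have
$\Phi_I$, $W_I$ and $Q_I$. Fix an inner product $(\ ,\ )$ on
$V=Y\otimes\mathbb R$ invariant under $W$ and $\s$. The $\s$-average of
$v\in V$ is $v^\diamond$. When $\Phi$ is irreducible and simply laced, we
identify roots with coroots, give them square length $2$, and count them as
both long and short.

Write $\mu\le\mu'$ if $\mu'-\mu\in\NN\Pi^\vee$, and $\mu\preceq\mu'$ if this
holds for the dominant conjugates. The $\mu\preceq\l$ are the weights of the
irreducible representation of the dual group with highest weight $\l$. We use
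constantly that
\begin{equation}\label{sat}
\mu\preceq\l,\ \a\in\Phi,\ \<\a,\mu\>>0
\quad\Longrightarrow\quad\mu-\a^\vee\preceq\l .
\end{equation}

\begin{lem}[cf.\ {\cite[Proposition 2.2]{Ga}}]\label{weak}
If $\mu\le\l$ and $\<\a,\mu\>\ge-1$ for all $\a\in\Phi^+$, then
$\mu\preceq\l$.
\end{lem}
\begin{proof}
If $\mu$ is not dominant, take $\a\in\Pi$ with $\<\a,\mu\>=-1$. Then
$\<\a,\l-\mu\>>0$, so $\a^\vee$ occurs in $\l-\mu$. Hence
$s_\a(\mu)=\mu+\a^\vee$ satisfies the same hypotheses, and we conclude by
induction on $\l-\mu$.
\end{proof}

We recall a standard property of diagram automorphisms.
\begin{itemize}
\item[(O)] Let $\Phi$ be irreducible. Then distinct roots in one $\s$-orbit
are orthogonal, except for the roots $\pm(e_i-e_{n+1})$ in type ${}^2A_{2n}$.
No two of these exceptional roots are orthogonal.
\end{itemize}

\subsection{}
The triple $(G,B,T)$ descends to $\FF_q$, so $G(\kk)\subseteq K$. Put
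$[\mu]=t^\mu K$ for $\mu\in Y$; these are the $T$-fixed points of $\Gr$. Let
$\inv(gK,hK)$ be the dominant $\mu$ with $g\i h\in Kt^\mu K$. The relation
$\inv(x,x')\le\l$ is closed and $G(L)$-invariant. Let $\phi=b\s$ act on $\Gr$,
and on $G(L)$ by $g\mapsto b\s(g)b\i$. Then
\[
X=\{x\in\Gr;\ \inv(x,\phi x)\le\l\},
\]
and the group $\JJ=G(L)^\phi$ acts on $X$. We call two points of $X$
\emph{connected} if they lie in the same connected component of $X$.

An affine root is a function $a(v)=m-\<\g,v\>$ on $V$, with $m\in\ZZ$ and
$\g\in\Phi$. We call $\g$ its direction. The group $U_a=U_\g(\kk t^m)$ fixes
$[\mu]$ if and only if $a(\mu)\ge0$. If $a(\mu)=-1$, the closure of $U_a[\mu]$
is a projective line, with \emph{ends} $[\mu]$ and $[\mu-\g^\vee]$. Each of
$U_a$ and $U_{-a}$ fixes one end and is transitive on the rest of the line.
One of these two groups fixes any given $[\mu']$. Hence:
\begin{itemize}
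\item[(L)] The relative position of a point of the line and $[\mu']$ equals
that of one of the ends and $[\mu']$.
\end{itemize}

\subsection{}\label{levi}
For a $\s$-stable standard Levi subgroup $M$, put
\[
\Delta=\{v\in V;\ 0<\<\a,v\><1\text{ for all }\a\in\Phi_M^+\},
\]
and let $\Omega_M\cong\pi_1(M)=Y/Q_M$ be the stabilizer of $\Delta$ in
$Y\rtimes W_M$. By Kottwitz \cite{Ko}, there is an $M$ such that $b$ is
$\s$-conjugate to a basic element of $M(L)$ with Newton point $\nu$. Moreover,
every basic class of $M(L)$ contains a lift $t^\tau\dot w$, with
$\dot w\in M(\kk)$, of an element $t^\tau w\in\Omega_M$. We fix a
\emph{minimal} such $M$ and assume $b=t^\tau\dot w$. Then $\phi$ acts on $V$
by the isometry $v\mapsto\tau+w\s(v)$. It preserves $\Delta$, and
$\phi(U_a)=U_{\phi a}$ with $\phi a=a\circ\phi\i$.

Let $J\subseteq\Pi$ be the set of simple roots of $M$ and $V_M$ the span of
$J^\vee$. Let $MN$ be the standard parabolic subgroup, and put
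$\cn=\JJ\cap N(L)$. The sum $\chi$ of the coroots of $N$ is $\s$-invariant,
central in $M$, and positive on the roots of $N$. The kernel $\cq=Q/Q_M$ of
$\pi_1(M)\to\pi_1(G)$ has a basis $(\Pi\setminus J)^\vee$ permuted by $\s$.

Each $\th\in\pi_1(M)$ has a unique lift $\mu_\th\in Y$ in the closure of
$\Delta$. Put $x_\th=[\mu_\th]$. Then $\phi x_\th=x_{\phi\th}$, where
$\phi\th=\tau+\s(\th)$. Define
\[
\partial\th=\phi\th-\th,\qquad
\cw=\text{the image of }\{\mu\in Y;\ \mu\preceq\l\}\text{ in }\pi_1(M),\qquad
A=\{\th;\ \partial\th\in\cw\}.
\]
By Lang's theorem for $T$, each $\o\in\pi_1(M)^\s\subseteq\Omega_M$ lifts to
an element of $\JJ\cap M(L)$ which normalizes $T$. This lift normalizes $\cn$
and sends $x_\th$ to $x_{\th+\o}$.

Let $v\mapsto\bar v$ be the $W_M$-average, that is, the projection to
$V_M^\perp$. It is defined on $\pi_1(M)$, and
$(\overline{\partial\th})^\diamond=\nu$ for all $\th$. Let $E\subseteq\Delta$
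be the translate of $V_M^\perp$ through the barycenter of $\Delta\cap V_M$. It
is stable under $\phi$ and $\Omega_M$. As $\Omega_M$ is transitive on the
$\mu_\th$, there is a constant $c$ with
\begin{equation}\label{dist}
|\mu_\th-y|^2=|\bar\th-\bar y|^2+c\qquad(\th\in\pi_1(M),\ y\in E).
\end{equation}

\begin{lem}\label{basic}
\begin{enumerate}
\item[(a)] The map $w\s$ fixes no nonzero vector of $V_M$.
\item[(b)] $\inv(x_\th,x_{\th'})\le\l$ if and only if $\th'-\th\in\cw$. In
particular, $x_\th\in X$ if and only if $\th\in A$.
\item[(c)] If $\z\in\cw$, $\b\in\Phi$ and $\<\b,\bar\z\>>0$, then
$\z-\b^\vee\in\cw$.
\item[(d)] For $\xi=\mu_{\partial\th}$, the vector $\xi^\diamond-\nu$ is a
combination of $J^\vee$ with strictly positive coefficients.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Suppose $v\ne0$ is fixed. After $\s$-conjugating $b$ by an element of
$W_M$, we may assume that $v$ is $M$-dominant. Then $\s(v)=v=w(v)$, so $b$
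lies in the centralizer of $v$ in $M$. This contradicts the minimality of $M$.

(b) The difference $\mu_{\th'}-\mu_\th$ is $M$-minuscule, hence is $\preceq$
every lift of $\th'-\th$.

(c) Some $W_M$-conjugate of $\b$ is positive on a given lift of $\z$. Apply
\eqref{sat}.

(d) Let $v\in V_M$ be the vector from $E$ to $\mu_\th$. It is nonzero on every
component of $\Phi_M$. The $M$-dominant vector $\xi-\bar\xi$ is
$W_M$-conjugate to the $V_M$-component $(w\s-1)v$ of $\phi\mu_\th-\mu_\th$. By
(a) it is nonzero on every $\s$-orbit of components. So its average
$\xi^\diamond-\nu\in V_M$ is $M$-dominant and nonzero on every component. Such
a vector has strictly positive coefficients.
\end{proof}

\section{Reduction to torus fixed points}\label{s-sb}

Let $\Gr_M\subseteq\Gr$ be the affine Grassmannian of $M$, and let
$\ci\subseteq M(L)$ be the Iwahori subgroup attached to $\Delta$. We have
$\phi(\ci)=\ci$.

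\begin{lem}\label{curve}
Let $R$ be $\ci$, or a bounded subgroup of $N(L)$ generated by groups $U_a$,
and assume $\phi(R)\subseteq R$. Suppose that $x\in X$ is not an isolated
point of $\{x'\in Rx;\ \inv(x',\phi x)\le\l\}$. Then $x$ is connected to a
point of $X\cap(\overline{Rx}\setminus Rx)$.
\end{lem}
\begin{proof}
The sets $S=Rx$ and $\phi(S)=\phi(R)\phi x$ are orbits of connected solvable
algebraic groups, hence are smooth affine varieties. Take an irreducible curve
$C$ through $x$ in the given set. Let $Z$ be the closure of
$\phi(R)\cdot(C\times\{\phi x\})$ in $S\times\phi(S)$. It is irreducible,
and $\inv\le\l$ on $Z$. Every fiber of $Z\to\phi(S)$ contains a curve, so
$\dim Z>\dim\phi(S)$.

The graph of $\phi:S\to\phi(S)$ is locally cut out by $\dim\phi(S)$ equations,
and it meets $Z$ at $(x,\phi x)$. Hence $X\cap S$ contains an irreducible
curve through $x$. The closure of this curve is projective and lies in $X$. It
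cannot lie in the affine variety $S$.
\end{proof}

By the Iwasawa decomposition, the next statement applies to every point of
$X$.

\begin{prop}\label{retract}
Let $x=nx'\in X$ with $n\in N(L)$ and $x'\in\Gr_M$, and put $\th=\eta_M(x')$.
Then $\th\in A$, and $x$ is connected to a point of $\cn x_\th$.
\end{prop}
\begin{proof}
Suppose first that $n=1$. Applying Lemma \ref{curve} with $R=\ci$ lowers
$\dim\ci x$ and does not change $\th$. So we may assume that its hypothesis
fails. Then every connected subgroup of $\ci$ which fixes $\phi x$ also fixes
$x$. Write $\ci x=\ci[\mu]$ and $\phi x=g[\phi\mu]$ with $g\in\ci$. The torus
$gTg\i$ fixes $\phi x$, hence $x$, so $x=g[\mu]$. Thus every
$U_a\subseteq\ci$ which fixes $[\phi\mu]$ also fixes $[\mu]$.

In other words, the finite set $D$ of affine roots of $M$ which are positive
on $\Delta$ and negative at $\mu$ satisfies $D\subseteq\phi D$. So the affine
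function $\sum_{a\in D}a$ is $\phi$-invariant, and by Lemma \ref{basic}(a) it
is constant. Comparing its signs on $\Delta$ and at $\mu$ gives $D=\emptyset$.
Hence $\mu=\mu_\th$ and $x=x_\th$.

It remains to show, for general $n$, that $x$ is connected to a point of
$\cn x'$. Put $u=n\i\phi(n)$ and $u_z=\chi(z)u\chi(z)\i$ for
$z\in\kk^\times$. This family extends to $\mathbb A^1$ with $u_0=1$. As
$\chi(z)$ fixes $\Gr_M$ pointwise, $\inv(x',u_z\phi x')\le\l$ for all
$z\in\mathbb A^1$.

Choose $y\in V$ with $\phi y=y+\nu$. For $r\ge0$, let $R_r$ be the closed
subgroup generated by the $U_a\subseteq N(L)$ with $a(y)\ge r$. After
subtracting a large multiple of $\chi$ from $y$, we have $n\in R_0$. The $R_r$
are normal in $R_0$, and $\phi(R_r)\subseteq R_r$ since $\nu$ is dominant. On
the connected algebraic groups $R_r/R_{r'}$ the endomorphism $\phi$ has zero
differential. By Lang's argument, $g\mapsto g\i\phi(g)$ is therefore a finite
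\'etale cover of each of them.

Fix $r$ so large that $R_r$ fixes $x'$ and $\phi x'$. The curve
\[
\{(g,z)\in R_0/R_r\times\mathbb A^1;\ g\i\phi(g)=u_z\}
\]
is finite \'etale over $\mathbb A^1$ and maps to $X$ by $(g,z)\mapsto gx'$.
Its component through $(n,1)$ contains a point $(j,0)$. Finally, $j$ lifts to
an element of $\cn$, by the surjectivity of the Lang map on the successive
quotients of $R_r$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s-main}

\subsection{}
Clearly $\eta_G(X)$ lies in the coset of $\pi_1(G)^\s$ named in the theorem.
As $\s$ permutes a basis of $\cq$, an element of $\cq$ with $\s$-average zero
lies in $(\s-1)\cq$. Hence $\pi_1(M)^\s\to\pi_1(G)^\s$ is surjective, and so
is $\eta_G:\JJ\to\pi_1(G)^\s$. Thus $\eta_G(X)$ is the whole coset. It remains
to prove:
\begin{itemize}
\item[(C)] If $(\l,b)$ is HN-irreducible, any two points of $X$ with the same
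image in $\pi_1(G)$ are connected.
\end{itemize}
We argue by induction on $\dim G$, for all $q$ at once. Each component of
$\Gr$ maps homeomorphically onto a component of the affine Grassmannian of the
adjoint group. If the component meets $X$, this map identifies the parts of
the two affine Deligne-Lusztig varieties which lie in these components. Also,
(C) is compatible with products. So we may assume that $G$ is adjoint and that
$\s$ is transitive on the components of $\Phi$.

\begin{lem}\label{conv}
Let $\l_1,\l_2\in Y$ be dominant. There is a bijection
\[
\pi_0(X_{\preceq\l_1+\l_2}(b))\cong\pi_0(X_{\preceq\s(\l_1)+\l_2}(b))
\]
which shifts $\eta_G$ by the class of $\l_1$.
\end{lem}
\begin{proof}
The convolution morphism onto $\overline{Kt^{\l_1+\l_2}K}/K$ is proper and
birational. Schubert varieties for simply connected groups are normal
(\cite{Fa}, \cite[Theorem 0.3]{PR}), so the target is homeomorphic to its
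normalization. By Zariski's main theorem the fibers are nonempty and
connected. This means that
\[
\{x';\ \inv(x,x')\le\l_1,\ \inv(x',x'')\le\l_2\}
\]
is nonempty and connected if $\inv(x,x'')\le\l_1+\l_2$. It is empty otherwise.

Now let $Z=\{(x,x');\ \inv(x,x')\le\l_1,\ \inv(x',\phi x)\le\l_2\}$. Both
projections $Z\to\Gr$ are proper. The first has image
$X_{\preceq\l_1+\l_2}(b)$ and connected fibers. The homeomorphism $\phi$ maps
the fiber of the second over $x'$ onto
\[
\{x'';\ \inv(x',x'')\le\l_2,\ \inv(x'',\phi x')\le\s(\l_1)\}.
\]
So the second has image $X_{\preceq\s(\l_1)+\l_2}(b)$ and connected fibers.
Hence both induce bijections on $\pi_0$.
\end{proof}

The fundamental coweights form a basis of $Y$ permuted by $\s$, and the
operation in Lemma \ref{conv} preserves $\l^\diamond$. So we may assume that
$\l$ is supported on one of the $h$ simple factors of $G_L$, say $G_1$. For
$x\in X$, the points $x$ and $\phi x$ then agree in all other factors. Hence
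projection identifies $X$ with
$\{x_1\in\Gr_{G_1};\ \inv(x_1,\phi^hx_1)\le\l\}$. This is a closed affine
Deligne-Lusztig variety for $G_1$ over $\FF_{q^h}[[t]]$. Its datum is
HN-irreducible, since $\l^\diamond-\nu$ is replaced by $h$ times its
$G_1$-component. Using Lemma \ref{conv} once more, we assume from now on:
\begin{itemize}
\item[(A)] $G$ is adjoint, $\Phi$ is irreducible, and each $\s$-orbit in $\Pi$
contains at most one root which is nonzero on $\l$.
\end{itemize}
In particular, $\s$ has order $1$, $2$ or $3$ on $Y$, and $\Phi$ is simply
laced unless this order is $1$.

\subsection{}\label{end}
We use the notation of \S\ref{levi}. For $\th,\th'\in A$, write $\th\sim\th'$
if $x_\th$ is connected to a point of $\cn x_{\th'}$. This is an equivalence
relation on $A$, and $\pi_1(M)^\s$ acts on $A/{\sim}$ by translation.

\begin{prop}\label{trans}
The action of $\pi_1(M)^\s$ on $A/{\sim}$ is transitive.
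\end{prop}

This is proved in \S\ref{s-trans}. It follows that all classes have the same
stabilizer $\Lambda$, and clearly $\Lambda\subseteq\cq^\s$.

\begin{prop}\label{stab}
Assume that $(\l,b)$ is HN-irreducible and that {\rm(C)} holds for groups of
smaller dimension. Then $\Lambda=\cq^\s$.
\end{prop}

This is trivial if $M=G$. Otherwise it is proved in \S\ref{s-max} and
\S\ref{s-gen}.

\begin{proof}[Proof of Theorem \ref{main}]
By the two propositions, elements of $A$ with the same image in $\pi_1(G)$ are
equivalent. In view of Proposition \ref{retract}, (C) follows once we know
that $\cn$ preserves the component $X_0$ of $x_\th$, for each $\th\in A$.

Since $\th\sim\th+\chi$, some $p\in\cn t^\chi\subseteq\JJ$ preserves $X_0$.
Conjugation by $t^\chi$ contracts $N(L)$, so the elements $p^mt^{-m\chi}$,
$m\ge0$, are bounded in $N(L)$. Hence $p^mjp^{-m}\to1$ for every $j\in\cn$.
For large $m$ this element fixes $x_\th$ and so preserves $X_0$. Therefore $j$
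preserves $X_0$.
\end{proof}

\section{Proof of Proposition \ref{trans}}\label{s-trans}

\begin{lem}\label{line}
Let $\th\in A$ and let $\b$ be a long root. Suppose that
\[
\partial\th+\b^\vee,\qquad\partial\th-\s(\b^\vee),\qquad
\partial\th+\b^\vee-\s(\b^\vee)
\]
lie in $\cw$. Then $\th'=\th-\b^\vee$ lies in $A$, and $\th\sim\th'$.
\end{lem}
\begin{proof}
We may assume $\th'\ne\th$. Being $M$-minuscule, $\mu_\th-\mu_{\th'}$ is a
shortest vector of $\b^\vee+Q_M$. So it is a short coroot. Thus $x_\th$ and
$x_{\th'}$ are the ends of a line $\ell$, attached to affine roots $\pm a$
with long direction. The line $\phi\ell$ is attached to $\pm a'=\pm\phi a$.
By Lemma \ref{basic}(b), $\inv(x,x')\le\l$ whenever $x$ is an end of $\ell$
and $x'$ is an end of $\phi\ell$. We show that this holds on all of
$\ell\times\phi\ell$, which gives $\ell\subseteq X$.

Choose the sign of $a$ so that $a(\phi\mu_\th)+a(\phi\mu_{\th'})\ge0$. We
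claim that $U_a$ preserves $\phi\ell$. This is clear if $a=\pm a'$. Otherwise
both summands are $\ge0$: they are integers differing by at most $2$, and the
values $-1,1$ would force $a=\pm a'$. Moreover, $U_a$ commutes with one of
$U_{\pm a'}$, because the directions are long. So $U_a$ fixes $\phi\ell$
pointwise, and the claim follows. Using $U_a$ we may now assume that $x$ is an
end of $\ell$. By (L) we may then assume that $x'$ is an end of $\phi\ell$.
\end{proof}

Proposition \ref{trans} is obvious if $\s$ is trivial on $Y$. So in the rest
of this section $\Phi$ is simply laced.

\begin{cor}\label{move}
Let $\xi\preceq\l$ be a lift of $\partial\th$. Let $\g,\g'$ be roots with
$\xi+\g\preceq\l$, $(\g',\xi+\g)>0$ and $(\g,\g')\le0$. If $\g'=\s(\g)$ in
$\pi_1(M)$, put $\th'=\th-\g$. If $\g=\s(\g')$ in $\pi_1(M)$, put
$\th'=\th+\g'$. In either case $\xi+\g-\g'\preceq\l$ is a lift of
$\partial\th'$, and $\th\sim\th'$.
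\end{cor}
\begin{proof}
By \eqref{sat}, $\xi+\g-\g'\preceq\l$ and $\xi-\g'\preceq\l$. Apply Lemma
\ref{line} with $\b=\g$ or $\b=-\g'$.
\end{proof}

\begin{lem}[cf.\ {\cite[\S6]{N1}}]\label{exch}
For distinct $\xi,\xi'\preceq\l$, the set
\[
\Theta(\xi,\xi')=\{\g\in\Phi;\ (\g,\xi-\xi')\ge2,\ \xi-\g\preceq\l,\
\xi'+\g\preceq\l\}
\]
is nonempty.
\end{lem}
\begin{proof}
It contains every root with $(\g,\xi)>0>(\g,\xi')$. If there is no such root,
then $\xi$ and $\xi'$ lie in a common closed Weyl chamber, and we may assume
that both are dominant. Write $\xi-\xi'=d_+-d_-$, where $d_\pm\in\NN\Pi$ have
disjoint supports. By symmetry, assume $d_+\neq0$.

Write $d_+$ as a sum of as few positive roots as possible, and let $\g$ be one
of them. These roots have pairwise nonnegative products, so $(\g,d_+)\ge2$.
Also $(\g,d_-)\le0$. Hence $(\g,\xi)\ge(\g,\xi-\xi')\ge2$, and
$\xi-\g\preceq\l$. Since $\xi,\xi'\le\l$, we have $\xi'+\g\le\xi'+d_+\le\l$.
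So $\xi'+\g\preceq\l$ by Lemma \ref{weak}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{trans}]
Let $\ce$ be the set of $\xi\preceq\l$ which lift some $\partial\th$. Here
$\th\in A$ is unique up to $\pi_1(M)^\s$, so $\xi$ determines a
$\pi_1(M)^\s$-orbit in $A/{\sim}$. Put $\Gamma=W_M\rtimes\<\s\>$. All elements
of $\ce$ have $\Gamma$-average $\nu$, and a root has $\Gamma$-average zero if
and only if it lies in $\Phi_M$. We first note:
\begin{itemize}
\item[(a)] Let $\xi\in\ce$, $\g\in\Phi$ and $\g'\in\Gamma\g$, with
$\xi+\g\preceq\l$ and $(\g',\xi+\g)>0$. Then $\xi+\g-\g'$ lies in $\ce$ and
determines the same orbit as $\xi$.
\end{itemize}
This is clear if $\g=\g'$ in $\pi_1(M)$. Otherwise $\g-\g'$, which has
$\Gamma$-average zero, is neither zero nor a root. So $(\g,\g')\le0$. As $\s$
has order at most $3$, we have $\g'=\s^{\pm1}(\g)$ in $\pi_1(M)$, and
Corollary \ref{move} applies.

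Suppose there are several orbits. Choose $\xi,\xi'\in\ce$ with different
orbits such that $d=\xi-\xi'$ is as short as possible, and put
$\Theta=\Theta(\xi,\xi')$. Then
\begin{itemize}
\item[(b)] $(\b,d)\le1$ for all $\b\in\Phi_M$.
\end{itemize}
Indeed, if $(\b,d)\ge2$, then $\xi-\b\preceq\l$ or $\xi'+\b\preceq\l$, and we
could replace $d$ by the shorter vector $d-\b$. Next we show:
\begin{itemize}
\item[(c)] If $\g\in\Theta$, $\g'\in\Gamma\g$ and $(\g',d-\g)<0$, then
$(\g,\g')=-1$, $(\g',\xi)=-1$ and $(\g',\xi')=1$.
\end{itemize}
We have $|d-\g+\g'|\le|d-\g|<|d|$. So (a) applies neither to $(\xi',\g,\g')$
nor to $(\xi,-\g,-\g')$. With $e=(\g,\g')$, this says $(\g',\xi')\le-e$ and
$(\g',\xi)\ge e$. Thus $2e\le(\g',d)\le e-1$. By (b), $\g\notin\Phi_M$, so
$\g$ and $\g'$ have the same sign and $e\ge-1$. Hence $e=-1$ and all these
inequalities are equalities, which proves (c). We deduce:
\begin{itemize}
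\item[(d)] Every $\g\in\Theta$ satisfies $(\g,\xi)=1$ and $(\g,\xi')=-1$, and
is exceptional in the sense of (O).
\end{itemize}
The average of $(\g',d-\g)$ over $\g'\in\Gamma\g$ is minus the square length
of the $\Gamma$-average of $\g$. So some $\g'$ is as in (c). Then
$-\g'\in\Theta$ and $(-\g,d+\g')<0$. Applying (c) to the pair $(-\g',-\g)$
gives the two equalities in (d). Suppose that some $\b\in\Phi_M$ has
$(\b,\g)=1$ and $(\b,\g')=-1$. Then $\g'+\b\in\Gamma\g$ is orthogonal to $\g$,
and $(\g'+\b,d-\g)<0$ by (b). This contradicts (c). So $\g$ and $\g'$ lie in a
common closed chamber for $W_M$. Hence $(\g,u\g')\le(\g,\g')<0$ for all
$u\in W_M$. In particular, $(\g,\s^i\g)<0$ for some $i$, which proves (d).

Take $\g\in\Theta$. Comparing $\Gamma$-averages shows $\xi-\g\ne\xi'$, so
there exists $\e\in\Theta(\xi-\g,\xi')$. Note that $\e\neq\pm\g$, since
$(\g,d-\g)=0$. If $(\g,\e)=-1$, then $(\g,\xi'+\e)<0$. So $\g+\e\in\Theta$
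with $(\g+\e,d)\ge3$, contradicting (d). If $(\g,\e)\ge0$, then
$(\g,\xi-\g-\e)<0$. So $\e\in\Theta$ with $(\e,d)\ge2+(\g,\e)$. By (d), $\g$
and $\e$ are then orthogonal exceptional roots, contradicting (O).
\end{proof}

\section{Proof of Proposition \ref{stab} when $M$ is maximal}\label{s-max}

\subsection{}
In this section $\Pi\setminus J$ is a single orbit $\{\a_j;\ j\in\ZZ/k\}$,
with $\s(\a_j)=\a_{j+1}$ and $k\le3$. Then $\cq^\s$ is generated by
$\o=\sum_j\a_j^\vee$, and we have to show $\o\in\Lambda$.

Define the depth of $\l-\sum_js_j\a_j^\vee\in\pi_1(M)$ to be $\sum_js_j$. The
elements $\partial\th$, $\th\in A$, have a common depth $s$, since $s/k$ is
the coefficient of $\a_j^\vee$ in $\l^\diamond-\nu$. By HN-irreducibility,
$s\ge1$. Elements of the same depth differ by $(\s-1)\cq$. So every element of
$\cw$ of depth $s$ is of the form $\partial\th$.

\smallskip
Case (1): $s\ge k$. The sum of all simple coroots is a short coroot $\b^\vee$
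with class $\o$. Any weight can be raised to $\l$ through weights, adding one
simple coroot at a time. So there is $\z\preceq\l$ whose class has depth
$s-k$. We have $\<\b,\bar\z-\bar\o\>=\<\b,\nu\>\ge0$, because $\bar\o$ is
$\s$-invariant. Thus $\<\b,\bar\z\>>0$. After replacing $\b$ by a
$W_M$-conjugate, we have $\xi=\z-\b^\vee\preceq\l$. Choose $\th$ such that
$\xi$ lifts $\partial\th$.

We claim that $\partial\th-\o\in\cw$. This follows from \eqref{sat} if some
root in $W_M\b$ is positive on $\xi$. Otherwise all of them vanish on $\xi$,
since $\<\b,\bar\xi\>\ge0$, and then $\xi-\b^\vee=s_\b(\z)\preceq\l$. Now
Lemma \ref{line} gives $\th\sim\th-\o$.

\smallskip
In the remaining cases $s<k$. So $k\ge2$ and $\Phi$ is simply laced. The
numbers $(\a_j,\bar\l)$ are $\ge0$.

\smallskip
Case (2): $s<k$ and $(\a_j,\bar\l)>0$ for all $j$. We have
$(\a_j,\bar\a_i)\le0$ for $i\ne j$, since $W_M\a_i\subseteq\a_i+\NN J$. By
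Lemma \ref{basic}(c) and induction, $\l_U=\l-\sum_{j\in U}\a_j$ lies in $\cw$
for every $U\subseteq\ZZ/k$. Suppose $\partial\th=\l_U$, with $j\in U$ and
$j+1\notin U$. Lemma \ref{line} gives $\th\sim\th-\a_j$, and this step
replaces $j$ by $j+1$ in $U$. Start from any $U$ with $s$ elements. Either $U$
or its complement is a singleton, so $k$ successive steps use each $j$ once.
Thus $\th\sim\th-\o$.

\smallskip
Case (3): $s<k$ and $(\a_j,\bar\l)=0$ for some $j$. For such a $j$, the
dominant vector $\l$ is orthogonal to all of $W_M\a_j$. Hence it is orthogonal
to the connected component $\Sigma_j$ of $J\cup\{\a_j\}$ containing $\a_j$.
After renumbering, we have
\begin{equation}\label{last}
s=1,\qquad\l\perp\Sigma_j\ \text{ for all }j\ne0 .
\end{equation}
This is clear if $k=2$. If $k=3$, then $J$ consists of the central root $\a$
of $D_4$, and $(\a,\l)=0$. Lemma \ref{basic}(d) gives
$(\a,\mu_{\partial\th})=1$, so $s$ is odd. Now \eqref{last} follows from (A).

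\subsection{}
It remains to treat \eqref{last}. First, $\l-\a_j\notin\cw$ for $j\ne0$.
Indeed, a lift $\preceq\l$ would be $\l-d_1-d_2$, with
$0\ne d_1\in\NN\Sigma_j$ and $d_2\in\NN(J\setminus\Sigma_j)$. Its image under
the longest element of $W_{\Sigma_j}$ would not be $\le\l$. Thus
$\partial\th=\l-\a_0$ for all $\th\in A$, and consequently
\begin{equation}\label{mult}
\th\sim\th'\quad\Longrightarrow\quad\th-\th'\in\cq^\s=\ZZ\o .
\end{equation}

Fix $\th_0\in A$ and put $\th_{j+1}=\th_j-\a_j$ for $0\le j<k$. Then
$\th_k=\th_0-\o$ and $\phi\th_j=\th_{j+1}+\l$. The points
$\bar\th_0,\dots,\bar\th_k$ are affinely independent. By \eqref{dist}, some
$y\in E$ is equidistant from $\mu_{\th_0},\dots,\mu_{\th_k}$. As in Lemma
\ref{line}, $x_{\th_0}$ and $x_{\th_1}$ are the ends of a line
$\overline{U_ax_{\th_0}}$, with $U_a\subseteq N(L)$. We claim that
\begin{equation}\label{pos}
(\phi^ia)(y)\ge0\quad\text{for all }i\ge0 .
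\end{equation}
The zero set of $\phi^ia$ is the perpendicular bisector of $\phi^i\mu_{\th_0}$
and $\phi^i\mu_{\th_1}$. For $i<k$, the pair $(\phi^i\th_0,\phi^i\th_1)$ is
the translate of $(\th_i,\th_{i+1})$ by $\l+\s(\l)+\dots+\s^{i-1}(\l)$. By
\eqref{last} this vector is orthogonal to $\bar\a_i$. So $(\phi^ia)(y)=0$ by
\eqref{dist}. Further, $\phi^k$ acts on $E$ as translation by $k\nu$. As $\nu$
is dominant, $(\phi^{i+k}a)(y)\ge(\phi^ia)(y)$ for all $i$. This proves
\eqref{pos}.

Let $R\subseteq N(L)$ be generated by the groups $\phi^i(U_a)$, $i\ge0$. Then
$\phi(R)\subseteq R$. Move $y$ slightly in a regular antidominant direction.
It enters an alcove for $G$, and by \eqref{pos} the Iwahori subgroup $\ci'$ of
this alcove contains $R$. Both $\phi\th_0-\th_0$ and $\phi\th_0-\th_1=\l$ lie
in $\cw$. By (L), $\inv(x',\phi x_{\th_0})\le\l$ for all
$x'\in U_ax_{\th_0}$. So Lemma \ref{curve} connects $x_{\th_0}$ to a point $x$
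of the closed $T$-stable set $Z=\overline{Rx_{\th_0}}\setminus Rx_{\th_0}$.

Write $x=nx'$ and $\th=\eta_M(x')$ as in Proposition \ref{retract}. Then
$\th\sim\th_0$. The set $Z$ contains $x'=\lim_{z\to0}\chi(z)x$, hence also a
$T$-fixed point $[\mu]$ of $\overline{Tx'}$. Here $\mu$ lifts $\th$, and
$\mu\ne\mu_{\th_0}$. We have
\[
|\mu_\th-y|\le|\mu-y|\le|\mu_{\th_0}-y| .
\]
The second inequality holds because $[\mu]$ lies in the Schubert variety
$\overline{\ci'x_{\th_0}}$: one reaches $\mu$ from $\mu_{\th_0}$ by successive
reflections in walls separating the current point from the alcove of $\ci'$,
whose closure contains $y$. In the same way one reaches $\mu_\th$ from $\mu$
by reflections in walls for $M$ separating the current point from $\Delta$. As
$y\in\Delta$, the first inequality holds, and is strict unless $\mu=\mu_\th$.
It follows that $\th\ne\th_0$.

By \eqref{mult}, $\th=\th_0-m\o$ with $m\ne0$. By \eqref{dist}, the square
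distance from $y$ to $\mu_{\th_0-m\o}$ is a strictly convex function of $m$.
It takes the same value at $m=0$ and $m=1$, so it is larger at all other
integers. Hence $m=1$ and $\o\in\Lambda$. \qed

\section{Proof of Proposition \ref{stab} when $M$ is not maximal}\label{s-gen}

\subsection{}
Now $\Pi\setminus J$ contains at least two $\s$-orbits. Fix $\th\in A$ and put
$\xi=\mu_{\partial\th}\preceq\l$. For $\b\in\Phi$, let $\o_\b\in\cq^\s$ be the
class of the sum of the $\s$-orbit of $\b^\vee$.

\begin{lem}\label{ind}
If $\b\in\Phi^+\setminus\Phi_M$ and $\xi+\b^\vee\preceq\l$, then
$\o_\b\in\Lambda$.
\end{lem}
\begin{proof}
Let $G'\supseteq M$ be the Levi subgroup whose roots are those in the linear
span of $J$ and the $\s$-orbit of $\b$, with Borel subgroup $B\cap G'$. Modulo
the span of $J$, the $\s$-invariants of this span have dimension one. So
$G'\ne G$.

By \eqref{sat}, $\xi$ and $\xi+\b^\vee$ are comparable for the relation
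$\preceq$ of $G'$. Let $\l'$ be the $G'$-dominant conjugate of the larger one.
Then $X^{G'}_{\preceq\l'}(b)\subseteq X$ contains $x_\th$ and $x_{\th+\o_\b}$,
and these points have the same image in $\pi_1(G')$. In
\[
\l'^\diamond-\nu=(\l'-\xi-\b^\vee)^\diamond+(\b^\vee)^\diamond
+(\xi^\diamond-\nu),
\]
each term is a nonnegative combination of the simple coroots of $G'$. Those in
$J^\vee$ occur in the third term, by Lemma \ref{basic}(d). The others occur in
the second, by the definition of $G'$. So $(\l',b)$ is HN-irreducible for
$G'$, and (C) for $G'$ connects the two points.
\end{proof}

\subsection{}\label{root}
Let $I=\{\a\in\Pi;\ \o_\a\in\Lambda\}$. This set is $\s$-stable and contains
$J$, and $\Lambda$ contains the image of $Q_I^\s$. We assume $I\ne\Pi$ and
derive a contradiction. Choose $u\in W_I$ such that $\xi_0=u\i(\xi)$ is
$I$-dominant. We claim:
\begin{itemize}
\item[(a)] There are $\a\in\Pi\setminus I$ and $\b_0\in\Phi^+$ with
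$\b_0^\vee\in\a^\vee+Q_I$ and $\xi_0+\b_0^\vee\preceq\l$. If $\Phi$ is simply
laced, one can take $\b_0=\a$.
\end{itemize}
If $\xi_0$ is not dominant, take for $\b_0=\a$ a simple root which is negative
on $\xi_0$. Otherwise let $\Sigma\subseteq\Pi$ be the support of $\l-\xi_0$.
Since $\xi_0^\diamond-\nu$ lies in the span of $I^\vee$, HN-irreducibility
shows that some connected component of $\Sigma$ is not contained in $I$. In
this component take a shortest path from one of its long roots to a root
$\a\notin I$. The sum of the coroots along the path is a coroot
$\b_0^\vee\in\a^\vee+Q_I$ which is short in this component. Lemma \ref{weak},
applied to $\Phi_\Sigma$, gives $\xi_0+\b_0^\vee\preceq\l$. This proves (a).

Put $\b=u(\b_0)$. Then $\b^\vee\in\a^\vee+Q_I$ and $\xi+\b^\vee\preceq\l$, so
$\o_\b\in\Lambda$ by Lemma \ref{ind}. If the $\s$-orbits of $\a$ and $\b$ had
the same size, then $\o_\b-\o_\a$ would come from $Q_I^\s$, giving $\a\in I$.
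So the sizes differ. As $\s(\b)=\b$ implies $\s(\a)=\a$, we must have
$\s(\a)=\a$ and $\s(\b)\ne\b$.

\subsection{}\label{fixed}
In particular, $\Phi$ is simply laced and not of type $A_{2n}$, and we take
$\b=u(\a)$. Put $\Psi=W_I\a\subseteq\a+\NN I$. The argument just given shows
that no $\s$-fixed $\g\in\Psi$ satisfies $\xi+\g\preceq\l$. The function
$(\,\cdot\,,\xi)$ on $\Psi$ attains its minimum at $\b$, and the roots where
it does so are conjugate under the stabilizer of $\xi$ in $W_I$. Together with
\eqref{sat}, this gives:
\begin{itemize}
\item[(b)] Every $\s$-fixed $\g\in\Psi$ satisfies $(\g,\xi)>(\b,\xi)$ and
$(\g,\xi)\ge0$.
\end{itemize}

Let $v\in W_I$ be the shortest element making $\b^\diamond$ antidominant for
$I$. It is $\s$-fixed, hence so is $\g=v\i(\a)\in\Psi$. As
$v(\b)\in\a+\NN I$, we have
\[
(\b,\g)=(v\b^\diamond,\a)\ge(v\b^\diamond,v\b)=|\b^\diamond|^2>0 .
\]
So $\e=\b-\g$ is a root of $\Phi_I$, and $(\e,\xi)<0$ by (b). The roots in the
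$\s$-orbit of $\e$ have product $-1$ with $\g$, and are pairwise orthogonal by
(O). Adding all of them to $\g$ therefore gives another $\s$-fixed element of
$\Psi$. By (b) it is larger on $\xi$ than $\b=\g+\e$. Hence $(\e',\xi)>0$ for
some $\e'=\s^i(\e)\ne\e$, and we may take $i=\pm1$. The root
$\b'=\s^i(\b)=\g+\e'$ also satisfies $(\b',\xi)>0$, and it is orthogonal to
$\b$.

Thus Corollary \ref{move} applies to both pairs $(\e,\e')$ and $(\b,\b')$. It
gives $\th-\e\sim\th\sim\th-\b$ if $i=1$, and $\th+\e'\sim\th\sim\th+\b'$ if
$i=-1$. In either case $\g\in\Lambda$. Since $\g-\a\in Q_I^\s$, we get
$\a\in I$, a contradiction. This completes the proof of Proposition
\ref{stab}, and with it the proof of Theorem \ref{main}. \qed

\end{document}
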